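\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{conv}[proposition]{Convention}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}

\begin{document}

\title{On the generalized Noether number of groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that all but finitely many non-cyclic groups $G$ of odd order satisfy $\beta_k(G)\le k|G|/q+q-1$ for every $k$, where $\beta_k$ is the generalized Noether number and $q$ is the least prime dividing $|G|$. Equality holds when $G$ has a cyclic subgroup of index $q$. This proves a conjecture of Cziszter and Domokos. It also proves Pawale's conjecture $\beta(Z_p\rtimes Z_q)=p+q-1$ for all but finitely many pairs $(p,q)$.

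\noindent 2020 MSC: 13A50 (Primary) 11B75, 11B30 (Secondary)

\noindent Keywords: Noether number, polynomial invariants, zero-sum sequences
\end{abstract}

\section{Introduction}

The \emph{Noether number} $\beta(G)$ of a finite group $G$ is the least $d$ such that every algebra of polynomial invariants of $G$ is generated in degree at most $d$. Here the base field $\F$ is fixed and $|G|$ is invertible in it. The Noether number is the first of the \emph{generalized Noether numbers} $\beta_k(G)$, introduced in \cite{cd:large} and recalled in Section~\ref{sec:prel}. A related quantity is $\sigma(G)$, the least $d$ such that in every representation the origin is cut out by invariants of degree at most $d$. By \cite[Section 2 and Proposition 4.4]{cd:sigma},
\begin{equation}\label{eq:chain}
k\sigma(G)\le\beta_k(G)\le k\beta(G).
\end{equation}

Let $G$ be non-cyclic and let $q$ be the least prime dividing $|G|$. Cziszter and Domokos \cite[Theorem 7.1]{cd:sigma} proved that $\sigma(G)\le |G|/q$. They conjectured that the larger number $\beta(G)$ obeys the same bound asymptotically, that is, $\limsup\beta(G)/|G|=1/q$ for each fixed $q$ \cite[Conjecture 7.3]{cd:sigma}. They settled the case $q=2$ in \cite{cd:large} and \cite{cd:two}. For odd $q$ the inequality $\beta(G)\le |G|/q+q-1$ was obtained for $q$-groups by Cziszter \cite{cziszter:p} and for nilpotent groups by Han and Zhang \cite{han-zhang}. Heged\H us, Mar\'oti and Pyber \cite{hmp} showed that $|G|/\beta(G)$ is bounded exactly when $G$ has a cyclic subgroup of bounded index, but their estimates do not give the constant $1/q$.

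The main difficulty lies with the groups whose Sylow subgroups are all cyclic. The simplest of these is the non-abelian group $Z_p\rtimes Z_q$ of order $pq$, for which Pawale conjectured that $\beta=p+q-1$ (see \cite{pawale}, \cite{wehlau}). This is known for $q=2$ by Schmid \cite{schmid} and Sezer \cite{sezer}, and for $q=3$ in characteristic zero by Cziszter \cite{cziszter:3p}. For $q\ge5$ we are aware only of the weaker upper bounds in \cite{cd:large} and \cite{hmp}.

Our main result is Theorem~\ref{thm:main}. It gives an absolute constant $n_0$, independent of $q$, $k$ and $\F$, such that every non-cyclic group of odd order at least $n_0$ satisfies
\[\beta_k(G)\le \frac{k|G|}{q}+q-1\qquad\text{for all }k\ge1 .\]
Equality holds if $G$ has a cyclic subgroup of index $q$. If $G$ has no such subgroup, and $\mathrm{char}(\F)$ is zero or greater than $q$, then the term $q-1$ can be dropped. By \eqref{eq:chain}, the bound $\sigma(G)\le|G|/q$ for these groups is the limiting case $k\to\infty$. The case $k=1$ yields the conjecture of Cziszter and Domokos in full, and Pawale's conjecture for all large $p$ and all $q$ (Corollary~\ref{cor:conj}). The finitely many groups of order below $n_0$ are not covered.

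As in \cite{cd:large} and \cite{cziszter:3p}, we rewrite a monomial modulo the invariants by applying a group element to a divisor of weight zero. In Section~\ref{sec:twist} we show that in the critical degree a fixed proportion of the variables can be moved with no condition on their weight. In Section~\ref{sec:large} this is combined with addition theorems to treat groups with a large centre or a large commutator subgroup. Section~\ref{sec:prime} treats $Z_p\rtimes Z_q$ uniformly in $q$, and Section~\ref{sec:main} derives the general bound.

\section{Preliminaries}\label{sec:prel}

\begin{conv}
All groups are finite, of order invertible in $\F$, and all modules are finite dimensional. Since $\beta_k(G)$ does not change under field extension, we take $\F$ algebraically closed. Given a $G$-module $V$, we write $L=\F[V]$ and $R=L^G$. Their homogeneous components are $L_d$ and $R_d$, and $R_+=\bigoplus_{d>0}R_d$.
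\end{conv}

By definition $\beta_k(G)$ is the supremum over all $V$ of the top degree of $R_+/R_+^{k+1}$. By \cite[Lemma 3.1 and Corollary 3.2]{cd:sigma},
\begin{equation}\label{eq:hilbert}
\beta_k(G)=\min\{d: L_d\subseteq R_+^kL\text{ for every }V\}.
\end{equation}
For a subgroup $H$, a normal subgroup $Q$ and a subquotient $K$ of $G$ we have by \cite[Section 1]{cd:large}
\begin{equation}\label{eq:red}
\beta_k(G)\le\beta_{k[G:H]}(H),\qquad \beta(G)\le\beta_{\beta(G/Q)}(Q),\qquad \frac{\beta(G)}{|G|}\le\frac{\beta(K)}{|K|}.
\end{equation}
For an odd prime $\ell$, a non-cyclic $\ell$-group contains $Z_\ell\times Z_\ell$, and $\beta_k(Z_\ell\times Z_\ell)=k\ell+\ell-1$ by \cite[Proposition 5]{halter-koch}. Hence
\begin{equation}\label{eq:sylow}
\beta_k(G)\le k|G|/\ell+\ell-1\quad\text{if $G$ has a non-cyclic Sylow $\ell$-subgroup.}
\end{equation}

For a sequence $T$ over a finite abelian group $\Gamma$, let $\Sigma(T)$ be the set of sums of its subsequences, the empty one included. Recall that a sequence of length $|\Gamma|$ has a non-empty zero-sum subsequence. We use the following addition theorems, in which $p$ is a prime.

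\begin{enumerate}[(T1)]
\item (Kneser; see \cite[Section 5.2]{ghk}.) Let $X_1,\dots,X_r\subseteq\Gamma$ be non-empty, and let $K$ be the stabilizer of $X=X_1+\dots+X_r$. Then $|X|\ge |K|+\sum_i(|X_i+K|-|K|)$. In $Z_p$ this gives the Cauchy--Davenport inequality $|X|\ge\min\{p,1+\sum_i(|X_i|-1)\}$.
\item (Dias da Silva and Hamidoune \cite{dh}.) The sums of $r$ distinct elements of a $2r$-element subset of $Z_p$ take at least $\min\{p,r^2+1\}$ values.
\item (Olson \cite{olson}; \cite[Theorem 5.3.1]{ghk}.) A zero-sum free set of $w$ elements has at least $w^2/9$ non-zero subsums. If $T_1,\dots,T_r$ are disjoint subsequences of a zero-sum free sequence $T$, then $|\Sigma(T)|-1\ge\sum_i(|\Sigma(T_i)|-1)$.
\item (S\'ark\"ozy \cite{sarkozy}.) If $X,Y,W,E\subseteq Z_p$ and $|X||Y||W||E|>p^3$, then $x+y+hw=0$ for some $x\in X$, $y\in Y$, $w\in W$, $h\in E$.
\item (A consequence of Weil's bound \cite[Theorem 5.41]{ln}.) Let $p$ exceed a suitable absolute constant, and let $c_1,c_2,c_3\in Z_p$ be distinct. Then there is a $\xi\in Z_p$ for which the three Legendre symbols of $\xi-c_i$ take any prescribed values in $\{1,-1\}$.
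\end{enumerate}

Two terms $a,b$ of $T$ form a \emph{good pair} if $a\ne\pm b$. Let $\nu(T)$ be the largest number of disjoint good pairs in $T$. If $M$ is the largest number of terms lying in one class $\{a,-a\}$, then
\begin{equation}\label{eq:nu}
\nu(T)=\min\{\lfloor |T|/2\rfloor,\ |T|-M\},
\end{equation}
this being the matching number of a complete multipartite graph. We say that a subgroup \emph{misses} the terms lying outside it.

\begin{lemma}\label{lemma:complete}
Let $T$ be a sequence over $\Gamma\setminus\{0\}$ with $|T|+\nu(T)\ge|\Gamma|-1$. Suppose that every non-zero subgroup $K$ misses at least $[\Gamma:K]-1$ terms of $T$. Then $\Sigma(T)=\Gamma$.
\end{lemma}

\begin{proof}
Let $K$ be the stabilizer of $\Sigma(T)$. If $K\neq0$, apply (T1) to the sets $\{0,a\}$, where $a$ runs over the terms. Each term outside $K$ contributes $|K|$, so $|\Sigma(T)|\ge|\Gamma|$. If $K=0$, use instead the four-element set $\{0,a,b,a+b\}$ for each of $\nu(T)$ disjoint good pairs. This gives $|\Sigma(T)|\ge1+|T|+\nu(T)$.
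\end{proof}

\section{Twisting monomials}\label{sec:twist}

\begin{conv}\label{conv:meta}
In Sections~\ref{sec:twist}--\ref{sec:prime}, $G$ is a non-abelian group of odd order with cyclic Sylow subgroups, and $A$ is a cyclic normal subgroup of prime index $q$. We set $N=|A|$ and $B=G/A$. Here $q$ need not be the least prime dividing $|G|$.
\end{conv}

Write the character group $\hat A$ additively. The group $B$ acts trivially on its Sylow $q$-subgroup. On each other Sylow subgroup $B$ acts either trivially or without non-zero fixed points. Thus
\[\hat A=\hat A^B\oplus D,\]
where $|\hat A^B|=|Z(G)|$, $|D|=|G'|>1$, and every prime divisor of $|D|$ is congruent to $1$ modulo $2q$. The action of $B$ preserves every subgroup of $\hat A$ and every coset of $D$.

An irreducible $G$-module is one-dimensional or induced from a character of $A$. So we may take as variables of $L$ a set of $A$-eigenvectors permuted by $G$ up to scalars. Each variable has a \emph{weight} in $\hat A$. For $u\in L^A$ and $\chi\in\hat B$ put
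\[\tau_\chi(u)=\frac1q\sum_{h\in B}\chi(h)^{-1}u^h .\]
Then $u=\sum_\chi\tau_\chi(u)$ and $\tau_\chi(u)^h=\tau_\chi(u^h)=\chi(h)\tau_\chi(u)$.

A \emph{configuration} is a family $(x_i)_{i\in\Omega}$ of variables, not necessarily distinct, indexed by a finite set of \emph{positions}. A set of positions determines a sequence of weights, and we apply the notation $\Sigma$ and $\nu$ to it accordingly. A \emph{block} is a non-empty set of positions whose weights sum to zero. To \emph{twist} $U\subseteq\Omega$ by $h\in B$ is to replace $x_i$, for each $i\in U$, by the variable proportional to $x_i^h$. A configuration \emph{survives} modulo an ideal if the product of its variables lies outside that ideal.

The next lemma refines the basic step of \cite[Section 2.1]{cd:large}. Its proof uses a variant of the identity of Fogarty and Benson (see \cite{fogarty}, \cite[Lemma 3.8.1]{derksen-kemper}).

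\begin{lemma}\label{lemma:twist}
Let $\ib$ be an ideal of $L$ containing $R_1,\dots,R_d$. Let $U,Z_1,\dots,Z_j$, where $j\ge0$, be disjoint blocks of total size at most $d$ in a configuration surviving modulo $\ib$. Let $E\subseteq B$ with $|E|\le j+1$. Then one can twist $U$ by an element of $B\setminus E$, and each $Z_i$ by some element of $B$, so that the result survives.

In particular, a surviving configuration cannot have $q$ disjoint blocks of total size at most $d$.
\end{lemma}

\begin{proof}
There is nothing to prove if $1\notin E$. So, enlarging $E$ if necessary, let $E=\{1,e_1,\dots,e_j\}$, where the $e_i\ne1$ need not be distinct. Write the product of the variables as $uz_1\cdots z_jv$, with $u$ and $z_i$ corresponding to the blocks. There are components $\alpha_i=\tau_{\chi_i}(z_i)$ such that $u\alpha_1\cdots\alpha_jv\notin\ib$. Each $\chi_i$ is non-trivial, hence injective. Put $c(h)=\prod_i(\chi_i(h)-\chi_i(e_i))$. Then
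\[\sum_{h\in B}c(h)\,u^h\alpha_1\cdots\alpha_j=\sum_{h\in B}u^h\prod_{i=1}^j\bigl(\alpha_i^h-\chi_i(e_i)\alpha_i\bigr).\]
The right hand side is an $L$-linear combination of the invariants $\sum_h(u\prod_{i\in P}\alpha_i)^h$ with $P\subseteq\{1,\dots,j\}$, so it lies in $\ib$. Since $c(1)\neq0$ and $c(e_i)=0$, we get $u^h\alpha_1\cdots\alpha_jv\notin\ib$ for some $h\notin E$. Expanding the $\alpha_i$ gives the first claim. For the second take $j=q-1$ and $E=B$.
\end{proof}

Let $\ia$ be the ideal of $L$ generated by $R_1,\dots,R_N$. Survival refers to $\ia$ unless stated otherwise. Our aim is the following property of $(G,A)$; for $q=3$ compare \cite[Corollary 3.2]{cziszter:3p}.
\begin{quote}
(P) For every $V$, every product of $N+1$ variables of non-zero weight lies in $\ia$.
\end{quote}

\begin{lemma}\label{lemma:P}
If {\rm(P)} holds, then $\beta_k(G)\le kN+q-1$ for all $k$.
\end{lemma}

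\begin{proof}
Consider a monomial of degree $N+q-1$. If at most $q-2$ of its variables have weight zero, it lies in $\ia$. Otherwise $q-1$ of them are blocks on their own, and the other $N$ variables contain a further block. So $L_{N+q-1}\subseteq R_+L$ by Lemma~\ref{lemma:twist}.

A monomial of degree $N+q$ has either $N+1$ variables of non-zero weight or $q$ variables of weight zero. As $q\le N$, it lies in $\ia$ in both cases. Thus $L_d\subseteq\sum_{i=1}^NR_iL_{d-i}$ for $d\ge N+q$. By induction on $k$ we get $L_d\subseteq R_+^kL$ for $d\ge kN+q-1$, and \eqref{eq:hilbert} applies.
\end{proof}

\begin{lemma}\label{lemma:gamma}
Suppose that {\rm(P)} fails. Then there is a subgroup $D\le\Gamma\le\hat A$ of order $n>N/(10q)$, and a surviving configuration on a set $\Omega$ with $n<|\Omega|\le N+1$ and with weights in $\Gamma\setminus\{0\}$, such that:
\begin{enumerate}[(i)]
\item every proper subgroup of $\Gamma$ misses more than $n/2$ terms of the weight sequence;
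\item every proper subgroup of $\Gamma$ containing $D$ misses more than $3n/5$ terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a surviving configuration of $N+1$ variables of non-zero weight. For $K\le\hat A$ let $\Omega_K$ be the set of positions with weight in $K$. Then $|\Omega_K|\le q|K|$, since otherwise there would be $q$ disjoint blocks of total size at most $q|K|\le N$.

Let $\Gamma$ be minimal among the subgroups containing $D$ with $|\Omega_\Gamma|>(N+9|\Gamma|)/10$; note that $\hat A$ is such a subgroup. Restrict the configuration to $\Omega=\Omega_\Gamma$. Then $|\Omega|>n$ and $qn>N/10$. If $D\le K<\Gamma$, minimality gives $|\Omega\setminus\Omega_K|>9(n-|K|)/10\ge3n/5$. If $K<\Gamma$ does not contain $D$, then $[\Gamma:K]\ge2q+1$, so $|\Omega_K|\le q|K|<n/2$.
\end{proof}

\begin{conv}\label{conv:fail}
Until the end of Section~\ref{sec:prime} we assume that (P) fails, and we fix $\Gamma$, $n$ and $\Omega$ as in Lemma~\ref{lemma:gamma}. We set
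\[m=[\Gamma:D]=|\Gamma^B|,\qquad J=\lfloor n/100\rfloor ,\]
and we assume $n\ge100$, which holds in every case considered below. All configurations on $\Omega$ are understood to arise from the given one by twisting, so they satisfy (i) and (ii) as well.
\end{conv}

\begin{lemma}\label{lemma:growth}
Let $T\subseteq\Omega$ with $|\Omega\setminus T|\le J$, and suppose that $|T|+\nu(T)>n$ in a surviving configuration. Then some surviving configuration agrees with it outside $T$ and has $\nu(T)\ge4J$.
\end{lemma}

\begin{proof}
It suffices to increase $j=\nu(T)$ when $j<4J$. By \eqref{eq:nu}, some class $\{a,-a\}$ contains $M=|T|-j$ of the terms of $T$. The subgroup $\langle a\rangle$ misses at most $5J$ terms of $\Omega$, so it equals $\Gamma$. Identify $\Gamma$ with $\mathbb Z/n\mathbb Z$ so that $a=1$. We look for a block $U\subseteq T$ having $i$ terms equal to $\pm1$ and $u$ other terms, where
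\begin{equation}\label{eq:split}
0<i-u<M-j .
\end{equation}

If both $1$ and $-1$ occur, take one of each. Otherwise we may assume that $T$ consists of $M$ ones and of $t_1,\dots,t_j\in\{2,\dots,n-2\}$. Put $g=n-M+j$. The hypothesis says that $g<3j$, and hence $2g<n$. If some $t_r\ge g$, take this term together with $n-t_r$ ones. Otherwise $3\le t_r+1\le g$ for all $r$. Let $u\ge0$ be minimal such that $\Theta=\sum_{r\le u}(t_r+1)>g$. It exists because $3j>g$, and $\Theta\le\max\{0,2g\}<n$. Take $t_1,\dots,t_u$ together with $i=n-\Theta+u$ ones. In each case \eqref{eq:split} holds. It implies $i<M$, so enough ones are available and $|U|\le N$.

By Lemma~\ref{lemma:twist}, twisting $U$ by some $h\ne1$ gives a surviving configuration. As $h$ acts on $\Gamma$ with odd order $q$, we have $ha\neq\pm a$. After the twist, $T$ has at most $M-i+u$ terms in the class of $a$, at most $i+j-u$ in the class of $ha$, and at most $j$ in any other class. All three numbers are less than $M$, so $\nu(T)$ has increased by \eqref{eq:nu}.
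\end{proof}

We can now remove from Lemma~\ref{lemma:twist} the requirement that $U$ be a block.

\begin{proposition}\label{prop:move}
For every $C\subseteq\Omega$ with $|C|\le J$ there is a non-empty set $\mathcal F$ of surviving configurations on $\Omega$ with the following property. Let $x\in\mathcal F$, let $U,Z_1,\dots,Z_j$ be disjoint non-empty subsets of $C$ such that the $Z_i$ are blocks of $x$, and let $E\subseteq B$ with $|E|\le j+1$. Then there is an $x'\in\mathcal F$ whose restriction to $C$ arises from that of $x$ by twisting $U$ by an element of $B\setminus E$ and each $Z_i$ by some element of $B$.
\end{proposition}

\begin{proof}
Put $T=\Omega\setminus C$, and let $\mathcal F$ consist of the surviving configurations with $\nu(T)\ge J$. Lemma~\ref{lemma:growth} applied to $\Omega$ gives a surviving configuration with $\nu(\Omega)\ge4J$, and it belongs to $\mathcal F$.

Let $x\in\mathcal F$. Then $|T|+\nu(T)>n$, so by Lemma~\ref{lemma:growth} we may assume $\nu(T)\ge4J$ without changing $x$ on $C$. Set aside $J$ out of $4J$ disjoint good pairs, and let $T'$ be the rest of $T$. Then $|T'|>n-3J$ and $\nu(T')\ge3J$. Every proper subgroup misses more than $n/2-3J\ge n/3$ terms of $T'$. Hence $\Sigma(T')=\Gamma$ by Lemma~\ref{lemma:complete}.

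Choose $W\subseteq T'$ such that $U\cup W$ is a block, and apply Lemma~\ref{lemma:twist} to $U\cup W,Z_1,\dots,Z_j$. These blocks avoid the pairs set aside. Therefore their total size is at most $N$, and the resulting configuration lies in $\mathcal F$.
\end{proof}

The passage from $x$ to $x'$ will be called a \emph{move} on $U$. It is \emph{simple} if $j=0$ and $E=\{1\}$. Whenever a set $C$ has been chosen, we start from a member of the corresponding $\mathcal F$.

\section{Groups with a large centre or commutator subgroup}\label{sec:large}

\begin{lemma}\label{lemma:distinct}
Let $Q\subseteq C$ with $|Q|\ge w2^w$. By simple moves on subsets of $Q$ one can obtain a set $P\subseteq Q$ with distinct weights, such that either $|P|=w$, or $|P|<w$ and the weights of $P$ form a $B$-orbit.
\end{lemma}

\begin{proof}
If fewer than $w$ weights occur in $Q$, some $2^w$ positions have the same weight. Regard them as $2^w$ parts of size one. Given an even number of parts with the same set of weights $S$, pair them up, and make a simple move on the union of the second members of the pairs. Merging each pair gives half as many parts, all with the set of weights $S\cup hS$ for some $h\neq1$. As $h$ generates $B$, this set is larger than $S$ unless $S$ is a whole orbit. Repeat this $w-1$ times.
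\end{proof}

\begin{lemma}\label{lemma:block}
Let $0<\delta<1$, $w=\lceil18/\delta\rceil$ and $c(\delta)=2w(2^w+1)/\delta$. If $|D|\ge c(\delta)$, then any $Q\subseteq C$ with $|Q|\ge\delta n$ can be made to contain a block by simple moves on its subsets.
\end{lemma}

\begin{proof}
Repeated use of Lemma~\ref{lemma:distinct} gives disjoint sets $P_i$ covering all but fewer than $w2^w$ positions of $Q$. Suppose that $Q$ then contains no block. The sum of an orbit lies in $\Gamma^B$, so fewer than $m$ of the $P_i$ have size less than $w$. The others cover at least $\delta n-w2^w-mw\ge\delta n/2$ positions, because $n\ge mc(\delta)$. By (T3),
\[|\Sigma(Q)|-1\ge\frac{\delta n}{2w}\cdot\frac{w^2}{9}\ge n,\]
which is absurd.
\end{proof}

\begin{proposition}\label{prop:large}
There is an absolute constant $q_0$ such that each of the following is impossible under Convention~\ref{conv:fail}:
\begin{enumerate}[(i)]
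\item $|D|\ge c(1/(200q))$;
\item $|D|$ is a prime and $m\ge200q$;
\item $|D|$ is a prime and $m\ge q\ge q_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we produce a surviving configuration with $q$ disjoint blocks of total size at most $n$, contradicting Lemma~\ref{lemma:twist}.

In case (i) we have $n\ge400q$. So a set $C$ of size $J$ contains $q$ disjoint subsets of size at least $n/(200q)$, and Lemma~\ref{lemma:block} applies to each in turn.

In cases (ii) and (iii) put $p=|D|$, so that $n=pm$ and $p\ge2q+1\ge7$. Call a set of positions \emph{saturated} if the sums of its non-empty subsets cover a coset of $D$. We first find $q$ disjoint saturated sets inside a suitable $C$. More than $n/2$ positions have weight outside $\Gamma^B$, and $C$ will be chosen among them.

In case (ii) these positions contain at least $(n/2-m)/2\ge n/6$ disjoint pairs whose two weights are congruent modulo $D$. Let $C$ be the union of $q(p-1)$ such pairs, so that $|C|\le J$. Whenever the two weights in a pair coincide, a simple move on one position makes them different. By the Cauchy--Davenport inequality, the union of any $p-1$ of the pairs is then saturated.

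In case (iii) let $|C|=J$ and $w=1000$. We construct successively $q\lceil4p/w^2\rceil$ disjoint $w$-element subsets of $C$, each having distinct weights lying in one coset of $D$. Together they occupy at most $n/250+mw$ positions. If $q_0$, and with it $p$, is large enough, at least $mw2^w$ positions of $C$ are unused at every stage. So $w2^w$ unused positions have weights in a single coset. Their orbits have size $q\ge w$, and Lemma~\ref{lemma:distinct} yields the next subset. By (T2), the sums of $w/2$ elements of such a subset take at least $\min\{p,w^2/4+1\}$ values, all in one coset of $D$. By the Cauchy--Davenport inequality, the union of any $\lceil4p/w^2\rceil$ of the subsets is saturated.

In both cases let $P_1,\dots,P_q\subseteq C$ be the saturated sets, with $P_i$ covering the coset $\gamma_i\in\Gamma/D$. We choose successively disjoint sets $W_i\subseteq\Omega\setminus C$ with $|W_i|<m$ whose sum modulo $D$ is $-\gamma_i$. At each step, every proper subgroup of $\Gamma/D$ misses more than
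\[3n/5-J-(q-1)m\ge m\]
of the available terms. So Lemma~\ref{lemma:complete}, applied to their non-zero images in $\Gamma/D$, gives a set with the required sum, and a minimal such set has fewer than $m$ elements. Now each $P_i\cup W_i$ contains a block, and the total size is at most $J+qm<n$.
\end{proof}

\section{Weights in a group of prime order}\label{sec:prime}

In this section $n=p$ is a prime exceeding a suitable absolute constant, and $q$ is arbitrary. We identify $\Gamma=D$ with the field $Z_p$, and $B$ with a subgroup of its multiplicative group. After deleting positions we may assume that $|\Omega|=p+1$. All polynomials will be taken from the $G$-stable subalgebra $L'$ generated by the variables with weights in $\Gamma\setminus\{0\}$.

Put $s=\lceil p^{0.9}\rceil$ and $t=\lceil p^{0.8}\rceil$. Call a monomial \emph{rich} if it has degree at most $p/100$ and is of the form
\[z_1\cdots z_s\,y_1\cdots y_t,\]
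where the $z_i$ are non-constant $A$-invariant monomials and the $y_i$ are variables with distinct weights.

\begin{lemma}\label{lemma:rich}
Some monomial of degree $p+1$ outside $\ia$ has a rich divisor.
\end{lemma}

\begin{proof}
Take $C\subseteq\Omega$ of size $J$. Fix an absolute constant $j_0$ such that
\[3\sum_{j\ge j_0}j^{-4/3}+6j_0^{-1/3}\le\frac1{400}.\]
Lemma~\ref{lemma:block} with $\delta=1/(400j_0)$ gives $j_0$ disjoint blocks in $C$ of total size at most $p/400+j_0$.

Suppose that we have $j$ disjoint blocks, where $j_0\le j<s$, and put $r_j=\lceil pj^{-4/3}\rceil$. A move on other positions of $C$ can now avoid any $j+1$ elements of $B$, and the $j$ blocks remain blocks. Choose $3r_j$ disjoint sets of $j+1$ positions in $C$ outside the blocks. By moves on single positions, make the weights within each set distinct. Divide the sets into three families of $r_j$ sets, and let $X,Y,W\subseteq Z_p$ be the sumsets of the three families. By the Cauchy--Davenport inequality each of them has at least $pj^{-1/3}$ elements. By (T4), at most $j$ elements $h\in B$ satisfy $0\notin X+Y+hW$. A move on the union of the third family avoiding these elements creates a new block, of size $3r_j$.

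Once there are $s$ blocks, moves on single positions give $t$ further positions with distinct weights. It remains to check that $C$ is large enough. We have $3r_j\le3pj^{-4/3}+3$ and $3r_j(j+1)\le6pj^{-1/3}+6j$. So the number of positions in use at any time is at most $p/200+j_0+9s+t$, which is less than $J$.
\end{proof}

Let $\ic_d$ be the space of those $f\in L'_d$ such that $fg\in\ia$ for every monomial $g$ of degree $p+1-d$ having a rich divisor. Then $\ic=\bigoplus_d\ic_d$ is an ideal of $L'$. It contains $\ia\cap L'$ and all $L'_d$ with $d>p$, so it contains $R_+\cap L'$. By Lemma~\ref{lemma:rich}, $1\notin\ic$.

\begin{lemma}\label{lemma:cubic}
If $f\notin\ic$ is homogeneous of degree at most $0.98p$, then $fu\notin\ic$ for some $A$-invariant monomial $u$ of degree $3$.
\end{lemma}

\begin{proof}
Take a monomial $z_1\cdots z_sy_1\cdots y_tv$ of degree $p+1-\deg f$, with a rich divisor as displayed, lying outside the ideal $\ib=\{g\in L: fg\in\ia\}$. View it as a configuration surviving modulo $\ib$. Since $\deg v>p/100$, we can fix a set $Q$ of $5t$ positions in $v$. Put $r=\lceil\log_2(5t)\rceil$.

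Among the positions of the $y_i$ choose $r+1$ disjoint sets of size $2\lceil\sqrt p\,\rceil$. By (T2), each of them has a subset with any prescribed sum. Using each set once, we can perform the following operation $r+1$ times: complete a given $U\subseteq Q$ to a block, and apply Lemma~\ref{lemma:twist} to it and to the $s$ blocks $z_i$. The effect on $Q$ is to twist $U$ by an element outside any prescribed subset of $B$ of size at most $s$.

Choose $U_1,\dots,U_r\subseteq Q$ such that any two positions of $Q$ are separated by some $U_i$, and twist these sets in turn. A pair in $U_i\times(Q\setminus U_i)$ acquires equal weights for at most one $h\in B$. So at most $s$ elements $h$ produce more than $25t^2/s$ such coincidences, and we avoid these elements. If two positions of $Q$ have equal weights at the end, they had equal weights just after the last step separating them. The number of such pairs is therefore at most $25rt^2/s\le t$. Hence $4t$ positions of $Q$ have distinct weights.

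Split these positions into four sets of size $t$, and let $X,Y,W$ be the sets of weights of the first three. By (T4), at most $p^3/t^3\le s$ elements $h$ satisfy $0\notin X+Y+hW$. Use the last operation to twist the third set, avoiding these elements. This creates a block of size $3$; let $u$ be its product. The fourth set and the twisted $z_i$ form a rich monomial on positions disjoint from this block. Thus $fu\notin\ic$.
\end{proof}

\begin{proposition}\label{prop:prime}
There is an absolute constant $p_0$ such that under Convention~\ref{conv:fail} the number $n$ is not a prime $p\ge p_0$.
\end{proposition}

\begin{proof}
Suppose otherwise, and write $\hat B$ additively. By a \emph{semi-invariant of character $\chi$} we mean an element $\tau_\chi(u)$, where $u$ is a non-constant $A$-invariant monomial. Consider products $f=\alpha_1\cdots\alpha_j\notin\ic$ of semi-invariants, and let $X\subseteq\hat B$ be the set of subsums of their characters. As $\ic\supseteq R_+\cap L'$, the characters form a zero-sum free sequence. So each factor enlarges $X$, and $j+1\le|X|\le q$.

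By Lemma~\ref{lemma:cubic}, such a product can be extended by a cubic factor as long as $\deg f\le0.98p$. If $p\ge4q+1$ we reach $j=q$, a contradiction. Hence $p=2q+1$, and $B$ is the group of non-zero squares in $Z_p$.

Among the products with $j\ge5$ choose one maximizing $|X|-0.55\deg f$. Five cubic factors show that the maximum exceeds $-3$. Thus $\deg f<(q+3)/0.55<0.92p$. By maximality, any semi-invariant $\alpha$ of character $\chi$ with $f\alpha\notin\ic$ satisfies
\begin{equation}\label{eq:gain}
1\le|(X+\chi)\setminus X|\le0.55\deg\alpha .
\end{equation}
By Lemma~\ref{lemma:cubic} there are cubic $A$-invariant monomials $u_i$ and characters $\psi_i$ with
\begin{equation}\label{eq:twelve}
f\,\tau_{\psi_1}(u_1)\cdots\tau_{\psi_{12}}(u_{12})\notin\ic .
\end{equation}
Hence $6\le|X|\le q-12$, and by \eqref{eq:gain} the set $X$ is an arithmetic progression with difference $\psi_1$. Identify $\hat B$ with $\mathbb Z/q\mathbb Z$ so that $\psi_1=1$, and represent characters by integers of absolute value less than $q/2$. Then $|(X+\chi)\setminus X|=\min\{|\chi|,|X|,q-|X|\}$. So for $\alpha$ as in \eqref{eq:gain},
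\begin{equation}\label{eq:bounds}
|\chi|\le1,\ 2,\ 4\qquad\text{when}\qquad\deg\alpha=3,\ 4,\ 9,\quad\text{respectively.}
\end{equation}
In particular $\psi_i=\pm1$. Since $\psi_1+\psi_i\neq0$, all $\psi_i$ equal $1$.

Let $v_1,\dots,v_r$, with $r\le4$, be $A$-invariant monomials of the same degree $e+2$, where $e\in\{1,2\}$. We claim that for any $h_1,\dots,h_r\in B$ there is a $\lambda\in\F^\times$ with
\begin{equation}\label{eq:rigid}
f\,\tau_{re}(v_1^{h_1}\cdots v_r^{h_r})\equiv\lambda f\,\tau_e(v_1)\cdots\tau_e(v_r)\pmod{\ic}.
\end{equation}
(A relation of a similar kind is used in \cite[Section 4]{cziszter:p}.) Indeed, the left hand side is the sum of the terms $f\prod_i\tau_{\chi_i}(v_i^{h_i})$ with $\sum_i\chi_i=re$. By \eqref{eq:bounds}, a term outside $\ic$ has all $|\chi_i|\le e$, and then all $\chi_i=e$.

Next, any four blocks of size $3$ can be twisted so that their union splits into three blocks of size $4$. Let their weights be $(a_i,b_i,c_i)$ for $i=1,\dots,4$. The elements $0,a_2,-b_2$ are distinct, so by (T5) there is a $\xi$ with $\xi\in Ba_1$, $\xi-a_2\in Ba_3$ and $\xi+b_2\in Ba_4$. After twisting we have $a_1=\xi$, $a_3=\xi-a_2$ and $a_4=\xi+b_2$. Then each of
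\[(b_1,c_1,a_2,a_3),\qquad(a_1,b_2,b_4,c_4),\qquad(c_2,b_3,c_3,a_4)\]
has sum zero.

Divide the twelve cubic factors of \eqref{eq:twelve} into three groups of four. By \eqref{eq:rigid} with $e=1$, the product stays outside $\ic$ if each group is replaced by an element $\tau_4(vv'v'')$, where $v,v',v''$ are quartic $A$-invariant monomials. Expand these three elements into products of quartic semi-invariants, and pick a term outside $\ic$. In each group the three characters have sum $4$ and absolute value at most $2$, so one of them equals $2$. We thus obtain quartic $A$-invariant monomials $v_1,v_2,v_3$ with
\[f\,\tau_2(v_1)\tau_2(v_2)\tau_2(v_3)\notin\ic .\]

Finally, let $d_i$ be the weight of a variable dividing $v_i$. By (T5) there is a $\xi\in Bd_1$ with $-(\xi+d_2)\in Bd_3$. So some product $v_1^{h_1}v_2v_3^{h_3}$ is, up to a scalar, a product $uu'$ of $A$-invariant monomials of degrees $3$ and $9$. By \eqref{eq:rigid} with $e=2$ we have $f\tau_6(uu')\notin\ic$. Hence $f\tau_\chi(u)\tau_{\chi'}(u')\notin\ic$ for some characters with $\chi+\chi'=6$. But $|\chi|\le1$ and $|\chi'|\le4$ by \eqref{eq:bounds}, a contradiction.
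\end{proof}

\section{A sharp general bound on $\beta_k(G)$}\label{sec:main}

\begin{theorem}\label{thm:index}
There is an absolute constant $n_1$ with the following property. If $G$ is non-cyclic of odd order at least $n_1$ and has a cyclic normal subgroup $A$ of prime index $q$, then
\[\beta_k(G)=k|A|+q-1\qquad\text{for all }k\ge1 .\]
\end{theorem}

\begin{proof}
The lower bound is a special case of a result of \cite{cd:two}; we include the short argument. Put $N=|A|$. Let $x_1,\dots,x_q$ be the $A$-eigenvectors spanning a module induced from a faithful character of $A$, and let $y$ span a non-trivial one-dimensional $G/A$-module. In $L=\F[x_1,\dots,x_q,y]$ the substitution $x_2=\dots=x_q=0$ maps $R_+$ into the ideal $(x_1^N,y^q)$. Hence $x_1^{kN-1}y^{q-1}\notin R_+^kL$, and \eqref{eq:hilbert} applies.

For the upper bound, by \eqref{eq:sylow} we may assume that $G$ is as in Convention~\ref{conv:meta}. Then $A=Z(G)\times G'$. Let $b$ generate a Sylow $q$-subgroup, and let $P\le G'$ have prime order $p$. By Lemma~\ref{lemma:P} and \eqref{eq:red} it suffices to find a subgroup $H\supseteq P\langle b\rangle$ such that $(H,H\cap A)$ has property (P). Put $q_1=\max\{q_0,p_0\}$.

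If $q\ge q_1$, take $H=P\langle b\rangle$. If (P) failed, we would have $|D|=p$, and $m$ would be a power of $q$. Proposition~\ref{prop:prime} excludes $m=1$, and Proposition~\ref{prop:large} (iii) excludes $m\ge q$.

If $q<q_1$ and $|Z(G)|\ge2000q^2$, take $H=PZ(G)\langle b\rangle$. If (P) failed, we would have $|D|=p$ and $m>|Z(G)|/(10q)\ge200q$, contrary to Proposition~\ref{prop:large} (ii).

In the remaining case $q<q_1$ and $|G'|>n_1/(2000q_1^3)$. For $n_1$ large enough, Proposition~\ref{prop:large} (i) shows that $H=G$ has property (P).
\end{proof}

For groups further from being cyclic we need one more estimate. It combines the identity of Fogarty and Benson with the usual greedy covering argument.

\begin{lemma}\label{lemma:cover}
Let $|G|=\mu r$ with integers $\mu,r$. Suppose that every irreducible $G$-module contains a non-zero vector whose orbit has at most $\mu$ elements. Then
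\[\beta(G)\le\mu\Bigl(1+\frac12+\dots+\frac1r\Bigr).\]
\end{lemma}

\begin{proof}
Let $d$ be the integer part of the right hand side. The space $L_1$ is spanned by vectors whose stabilizers have index at most $\mu$. Take such vectors $x_1,\dots,x_d$, with stabilizers $G_1,\dots,G_d$.

We cover $G$ by cosets $g_i^{-1}G_i$, chosen one after the other. If $y>0$ elements are still uncovered, the next coset can be chosen to contain at least $\lceil y/\mu\rceil$ of them. This lowers $\sum_{i=1}^y1/\lceil i/\mu\rceil$ by at least $1$. The initial value of this sum is the bound in the statement, so $d$ cosets suffice. Consequently
\[\sum_{g\in G}\prod_{i=1}^d(x_i-x_i^{g_ig})=0 .\]
Expanding gives $|G|x_1\cdots x_d\in R_+L$, and \eqref{eq:hilbert} applies.
\end{proof}

\begin{remark}\label{remark:frobenius}
Let $Z_r$ act faithfully on $Z_p$. An irreducible $Z_p\rtimes Z_r$-module either factors through $Z_r$ or has a non-zero $Z_r$-fixed vector. So Lemma~\ref{lemma:cover} applies with $\mu=p$, and $\beta(Z_p\rtimes Z_r)\le p(1+\ln r)$ for all $p$ and $r$. This may be compared with the bounds of order $p\sqrt r$ in \cite[Section 2]{hmp}.
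\end{remark}

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $G$ be a non-cyclic group of odd order at least $n_0$, and let $q$ be the least prime dividing $|G|$. Then for all $k\ge1$
\begin{equation}\label{eq:main}
\beta_k(G)\le\frac{k|G|}q+q-1 .
\end{equation}
If $G$ has a cyclic subgroup of index $q$, equality holds. If $G$ has no such subgroup and $\mathrm{char}(\F)$ is zero or greater than $q$, then $\beta_k(G)\le k|G|/q$.
\end{theorem}

\begin{proof}
Put $n_0=n_1^2$. A subgroup of index $q$ is normal, so Theorem~\ref{thm:index} settles the case where some such subgroup is cyclic. Assume that none is. By \eqref{eq:chain}, both remaining claims hold whenever $\beta(G)\le|G|/q$. We shall use that
\begin{equation}\label{eq:ell}
|G|/\ell+\ell-1\le|G|/q\qquad\text{if }\ell>q\text{ and }|G|\ge q\ell^2 .
\end{equation}
By \eqref{eq:sylow} and \eqref{eq:ell} we may assume that the Sylow $\ell$-subgroups are cyclic for all $\ell>q$. Let $Q$ be the largest normal $q$-subgroup of $G$.

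\emph{Case 1: $Q$ is non-cyclic.} Here \eqref{eq:main} holds by \eqref{eq:sylow}, so we may impose the condition on the characteristic. If $G/Q$ is non-cyclic, then $\beta(G/Q)\le|G/Q|-1$ by \cite{schmid} and \cite{sezer}. So \eqref{eq:red} and \eqref{eq:sylow} give
\[\beta(G)\le(|G/Q|-1)\frac{|Q|}q+q-1<\frac{|G|}q .\]
If $G/Q$ is cyclic, then $Q$ is a Sylow subgroup and $G=Q\rtimes Y$ with $Y$ cyclic. Suppose that $Q$ has a cyclic subgroup of index $q$. Then $Q/\Phi(Q)\cong Z_q\times Z_q$. No prime greater than $q$ divides $|\mathrm{GL}_2(q)|$, so $Y$ acts trivially on $Q/\Phi(Q)$, and hence on $Q$. Then $G=Q\times Y$ has a cyclic subgroup of index $q$, contrary to our assumption.

So $Q$ has no cyclic subgroup of index $q$. For such a group of odd order, and under our condition on the characteristic, Cziszter \cite[Theorem 1 and Section 6]{cziszter:p} proved that $\beta(Q)<|Q|/q$, unless $Q$ is the Heisenberg group of order $27$, for which $\beta(Q)=9$. Thus $\beta(G)\le|G|/q$ by \eqref{eq:red}.

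\emph{Case 2: $Q$ is cyclic.} Then the Fitting subgroup $F=Q\times Y$ is cyclic. As $G$ is solvable \cite{feit-thompson}, $F$ is its own centralizer. So $G/F$ embeds in $\mathrm{Aut}(F)$, and $|F|\ge n_1$.

Suppose that a prime $\ell>q$ divides $[G:F]$, and take $H\supset F$ with $[H:F]=\ell$. Theorem~\ref{thm:index} for $H$ and \eqref{eq:red} give $\beta(G)\le|G|/\ell+\ell-1$. Since $\ell$ divides $|\mathrm{Aut}(F)|$, some prime divisor of $|F|$ is at least $\ell$. Hence $|G|\ge q\ell^2$, and \eqref{eq:ell} applies.

Otherwise $G/F$ is a $q$-group of order at least $q^2$, and $G=Y\rtimes S$ for a Sylow $q$-subgroup $S$. The centralizer of $Y$ in $S$ is normal in $G$, so it equals $Q$. Thus $S/Q$ acts faithfully on $Y$, and by coprimality also on the socle of $Y$. Taking a subgroup of order $q^2$ in $S/Q$, we find a subquotient $K$ of $G$ of the form
\[Z_p\rtimes Z_{q^2}\qquad\text{or}\qquad(Z_p\rtimes Z_q)\times(Z_{p'}\rtimes Z_q),\]
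with faithful actions. In the second case the irreducible modules are tensor products. So by Remark~\ref{remark:frobenius}, Lemma~\ref{lemma:cover} applies to $K$ with $\mu=|K|/q^2$ in both cases. Now $\sum_{i=1}^{q^2}1/i<q$: this is checked directly for $q=3$, and follows from $1+2\ln q<q$ for $q\ge5$. Hence $\beta(K)<|K|/q$, and \eqref{eq:red} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:conj}
\begin{enumerate}[(i)]
\item For every prime $q\ne\mathrm{char}(\F)$ we have $\limsup\beta(G)/|G|=1/q$, where $G$ runs over the isomorphism classes of non-cyclic groups whose order is invertible in $\F$ and has least prime divisor $q$.
\item There is an absolute constant $c$ such that $\beta(G)\le|G|/q+q+c$ for every non-cyclic group $G$, where $q$ is the least prime dividing $|G|$.
\item For every sufficiently large prime $p$ and every odd prime $q$ dividing $p-1$, the non-abelian group of order $pq$ satisfies $\beta_k(Z_p\rtimes Z_q)=kp+q-1$ for all $k$.
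\end{enumerate}
\end{corollary}

\begin{proof}
Non-cyclic groups of even order satisfy $\beta(G)\le|G|/2+2$ by \cite{cd:large} and \cite{cd:two}. Together with Theorem~\ref{thm:main} and Noether's bound $\beta(G)\le|G|$, this gives (ii) with $c=n_0$. The upper bound in (i) follows from (ii), and the groups $Z_q\times Z_{q^a}$ give the lower bound. Part (iii) is a special case of Theorem~\ref{thm:index}.
\end{proof}

The constant $n_0$ can be computed from the proofs, but it is very large, mainly because of the factor $2^w$ in Lemma~\ref{lemma:distinct}. We know of no exception to \eqref{eq:main}. The following statement, which contains the remaining cases of Pawale's conjecture, is left open.

\begin{conjecture}
Inequality \eqref{eq:main} holds for every non-cyclic group of odd order.
\end{conjecture}

\end{document}
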